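\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Scal}{\mathscr{S}}
\newcommand{\Fcal}{\mathscr{F}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\ffrak}{\mathfrak{f}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\tauud}{{\underline{\tau}}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}

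\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{\large Diagonal restriction of Eisenstein series and intersection numbers:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branchereau used the Kudla-Millson lift to show that the diagonal restriction of a Hilbert-Eisenstein series of weight one is a generating series for the intersection numbers of a torus with special cycles. We give a short proof that uses no theta lift and quotes only Tate's thesis. Both sides are identified with the same divisor sum, one by counting points and the other by Poisson summation and the substitution $w=t-\nu/t$. The vanishing hypothesis on the Schwartz function in the original statement is not needed.
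\end{abstract}

\tableofcontents

\section{Introduction}

Darmon, Pozzi and Vonk \cite[Theorem~A]{DPV} found a geometric meaning for the diagonal restriction of a $p$-stabilized Eisenstein series of weight one over a real quadratic field: its Fourier coefficients count intersections of geodesics on $Y_0(p)$. Branchereau \cite{Br} extended this to a totally real field $F$ of any degree $N$, the intersections now taking place in a locally symmetric space $M_K$ for $\SO(N,N)$. The purpose of this note is to give a simpler proof of his theorem.

\paragraph{The statement.} Let $\psi$ be a totally odd Hecke character of $F$ of finite order. Let $\varphi_f$ be a Schwartz function on $\A_{F,f}^2$, with partial Fourier transform $\phi_f$, and put $\varphi_1=\varphi_f(\cdot,0)$ and $\varphi_2=\varphi_f(0,\cdot)$. These data give an Eisenstein series $E$, special cycles $C_n(\varphi_f)$ of codimension $N$ in $M_K$, and a non-compact $N$-cycle $C\otimes\psi$. They are defined in Sections \ref{prelim} and \ref{cycles}, together with the zeta integral $\zeta_f$ and the constant $\kappa\in\{1,2\}$. We write $e(x)=e^{2i\pi x}$.

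\begin{thm*}[Theorem \ref{main}] For every $\varphi_f$ we have
\begin{multline*}
E(\tau,\dots,\tau,\phi_f,\psi)=\zeta_f(\varphi_1,\psi^{-1},0)+\zeta_f(\varphi_2,\psi,0)\\
+(-1)^N2^{N-1}\kappa\sum_{n\in\Q_{>0}}\langle C_n(\varphi_f),C\otimes\psi\rangle_{M_K}\,e(n\tau).
\end{multline*}
\end{thm*}

The main theorem of \cite{Br} is the case where $\varphi_1=0$ or $\varphi_2=0$. One normalization needs care. That paper describes $C\otimes\psi$ in two ways, which differ by a factor $2^{N-1}$, and the formula holds for the one used in its integrals. See Remark \ref{normalization} and the example in Section \ref{example}.

\paragraph{The proof by theta lifts.} In \cite{Br} each side is compared with a regularized integral of the Kudla-Millson theta series \cite{KM} over $C\otimes\psi$. This takes the Mathai-Quillen description of the Kudla-Millson form, a seesaw, two models of the Weil representation, and formulas and bounds for $K$-Bessel functions. A separate argument with Siegel majorants shows that the intersections are finite, and the convergence and continuation of $E$ are quoted from \cite{Wi}. The two singular parts of the integral have no common domain of convergence, which is the reason for the vanishing hypothesis. The later results on toric cycles \cite{Br2} and on the symmetric space of $\SL_N$ \cite{Br3,Br4} also go through theta kernels.

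\paragraph{A divisor sum.} We compare each side instead with the finite sums
\[
a(\nu)=\int_{\A_{F,f}^\times}\varphi_f(\nu/t,t)\,\psi_f(t)\,dt^\times,\qquad \nu\in F^\times.
\]
On the geometric side, we add up all components of both cycles before counting. The intersection points are then indexed by $2^N$ copies of the terms of $a(\nu)$, for $\nu$ totally positive of trace $n$. This proves finiteness and evaluates the intersection number in one step.

On the analytic side, $E$ is a sum over $\PP^1(F)=F\cup\{\infty\}$. We apply Poisson summation to $F$ only, and Tate's functional equation to the term $\infty$. No divergent integral arises, so nothing has to be regularized, and the continuation of $E$ comes out of the computation. At $s=0$ the archimedean integrand is a Gaussian in $w=t-\nu/t$, so no Bessel function appears.

\paragraph{Relation to earlier work.} Computing both sides and comparing them is the strategy of \cite{DPV} for $N=2$. Fourier expansions of this kind go back to Hecke \cite{He}, and their derivation from Schwartz functions is a standard method, see \cite{Go,JZ}. We claim no novelty for the expansion in Proposition \ref{expansion}, but we prove it in full. The substitution $w=t-\nu/t$ is that of Cauchy and Schl\"omilch, see \cite{CS}. The two local computations in Lemmas \ref{local} and \ref{gauss} also occur in \cite{Br}, and we redo them. No result of \cite{Br} is assumed.

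\section{Preliminaries}\label{prelim}

\paragraph{Notation and measures.} Let $\Ocal$ be the ring of integers of $F$, and fix an ordering of the real places $\sigma$. We write $\nu\gg0$ if $\nu$ lies in the group $F^{\times,+}$ of totally positive elements. Let $\chi$ be the character of $F\backslash\A_F$ equal to $e(x)$ at each real place. Fourier transforms are taken with self-dual measures:
\[
\Phi^\vee(x)=\int\Phi(y)\chi(-xy)\,dy,\qquad \Fcal\varphi(\cdot,x')=\varphi(\cdot,x')^\vee,\qquad \phi_f=\Fcal\varphi_f .
\]
Since $\psi$ is trivial on $F^\times$ and $\psi_\sigma=\sgn$ for all $\sigma$, its finite part satisfies
\begin{equation}\label{odd}
\psi_f(x)=\sgn\N(x)\qquad\text{for }x\in F^\times.
\end{equation}
Let $H$ be the special orthogonal group of the $\Q$-vector space $F^2$ with the bilinear form $Q((x,x'),(y,y'))=\Tr(xy'+x'y)$. We embed $\A_F^\times$ in $H(\A)$ by
\[
h(t)(x,x')=(tx,t^{-1}x').
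\]
Fix an open compact subgroup $K_f$ of $H(\A_f)$ that preserves $\varphi_f$. Fix an ideal $\ffrak$ such that $U=\{u\in\widehat\Ocal^\times: u\equiv1\bmod\ffrak\}$ satisfies $\psi_f(U)=1$ and $h(U)\subset K_f$. The Haar measure $dt^\times$ is $dt/|t|$ at the real places and gives $U$ volume $1$.

\paragraph{Zeta integrals.} For $\Phi\in\Scal(\A_F)$ and a Hecke character $\omega$ of finite order, put $\zeta(\Phi,\omega,s)=\int_{\A_F^\times}\Phi(t)\omega(t)|t|^s\,dt^\times$. We use three classical facts, all found in \cite{Ta}.
\begin{enumerate}
\item[(T1)] The group of id\`ele classes of norm $1$ is compact.
\item[(T2)] For $t\in\A_F^\times$ we have $|t|\sum_{m\in F}\Phi^\vee(mt)=\sum_{\nu\in F}\Phi(\nu/t)$.
\item[(T3)] The integral $\zeta(\Phi,\omega,s)$ converges absolutely for $\re(s)>1$. If $\omega\neq1$, it extends to an entire function and $\zeta(\Phi^\vee,\omega,1+s)=\zeta(\Phi,\omega^{-1},-s)$.
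\end{enumerate}
Let $\zeta_f$ be the same integral over $\A_{F,f}^\times$. For $v>0$ and $\re(s)>-1$ we have
\begin{equation}\label{gamma}
\int_{\R^\times}\sqrt v\,t\,e^{-\pi vt^2}\sgn(t)|t|^s\,dt^\times=v^{-\frac s2}\pi^{-\frac{1+s}2}\Gamma\left(\tfrac{1+s}2\right).
\end{equation}
The right-hand side has no zeros and equals $1$ at $s=0$. In particular $\zeta_f(\Phi_f,\psi^{\pm1},s)$ is entire by (T3).

\paragraph{Eisenstein series.} For $\tau=u+iv\in\HH$ define a function on $\R^2$ by
\[
\phi_\tau(x,x')=-iv^{-1}(x-\bar\tau x')\,e^{-\pi|x-\tau x'|^2/v}.
\]
For $\tauud=(\tau_\sigma)\in\HH^N$ put $\phi_\tauud=\bigotimes_\sigma\phi_{\tau_\sigma}\otimes\phi_f$ and
\begin{equation}\label{Edef}
E(\tauud,\phi_f,\psi,s)=\sum_{[\xbf]\in\PP^1(F)}\int_{\A_F^\times}\phi_\tauud(t\xbf)\,\psi(t)|t|^{1+s}\,dt^\times .
\end{equation}
This is the series of \cite{Br}, because $\phi_\tau(\xbf)=v^{-1/2}\phi_i(g_\tau^{-1}\xbf)$ for $g_\tau=v^{-1/2}\begin{psmallmatrix}v&u\\0&1\end{psmallmatrix}$. We will see that it converges for $\re(s)>1$ and extends to an entire function. Its value at $s=0$ is denoted by $E(\tauud,\phi_f,\psi)$.

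\paragraph{Divisor sums.} The integrand defining $a(\nu)$ is invariant under $U$, so
\begin{equation}\label{adef}
a(\nu)=\sum_{t\in\A_{F,f}^\times/U}\varphi_f(\nu/t,t)\,\psi_f(t).
\end{equation}
Choose an integer $d\geq1$ such that $\varphi_f$ is supported in $(d^{-1}\widehat\Ocal)^2$. If a term of \eqref{adef} is nonzero, then $\nu\in d^{-2}\Ocal$ and the ideal generated by $td$ is an integral divisor of $(d^2\nu)$. Hence the sum is finite. The lattice $d^{-2}\Ocal$ has only finitely many totally positive elements of a given trace, so
\begin{equation}\label{finite}
\{(\nu,tU):\ \nu\gg0,\ \Tr\nu=n,\ \varphi_f(\nu/t,t)\neq0\}\quad\text{is finite for every }n.
\end{equation}

\section{Special cycles and the class $C\otimes\psi$}\label{cycles}

We recall the definitions of \cite{Br} and then count the intersection points.

\paragraph{The space $M_K$.} Let $\D$ be the manifold of oriented negative $N$-planes in $F^2\otimes\R=\bigoplus_\sigma F_\sigma^2$. For $t\in\R_{>0}^N$ let $z(t)\in\D$ be the plane with oriented basis
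\begin{equation}\label{frame}
\mathbf f_\sigma(t)=(t_\sigma,-t_\sigma^{-1})\in F_\sigma^2 .
\end{equation}
These planes form a submanifold $\D_0^+\simeq\R_{>0}^N$, oriented by the coordinates $t_\sigma$. Let $\D^+$ be the component of $\D$ containing it, and $H(\Q)^+$ the stabilizer of $\D^+$ in $H(\Q)$. The components of
\[
M_K=H(\Q)\backslash\D\times H(\A_f)/K_f
\]
are the quotients $M_g=\Gamma_g\backslash\D^+$, where $g\in H(\A_f)$ and $\Gamma_g=H(\Q)^+\cap gK_fg^{-1}$. Let $\kappa$ be the order of $\Gamma_g\cap\{\pm1\}$, which does not depend on $g$.

\paragraph{Special cycles.} Suppose that $Q(\xbf,\xbf)>0$, and let $s_\xbf(z)$ be the orthogonal projection of $\xbf$ to $z$. This is a section of the oriented tautological bundle on $\D^+$, and it vanishes transversally along $\D_\xbf^+=\{z\in\D^+: z\perp\xbf\}$. Its derivative orients the normal bundle of $\D_\xbf^+$. The sign of a transversal intersection of $\D_\xbf^+$ with $\D_0^+$ is therefore the sign of the Jacobian of $s_\xbf$ restricted to $\D_0^+$. We write $\langle\D_\xbf^+,\D_0^+\rangle$ for the sum of these signs.

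Let $C_\xbf(g)$ be the cycle in $M_g$ given by $\D_\xbf^+$ modulo the stabilizer of $\xbf$ in $\Gamma_g$. For $n\in\Q_{>0}$, the part of $C_n(\varphi_f)$ in $M_g$ is
\[
\sum_{\substack{\xbf\in\Gamma_g\backslash F^2\\ Q(\xbf,\xbf)=2n}}\varphi_f(g^{-1}\xbf)\,C_\xbf(g).
\]

\paragraph{The twisted class.} Put $\Gamma=F^{\times,+}\cap U$. Choose representatives $t_\afrak$ for the classes $\afrak$ in $\Cl_\ffrak(F)^+=F^{\times,+}\backslash\A_{F,f}^\times/U$, and write $\psi(\afrak)=\psi_f(t_\afrak)$. By construction we have a bijection
\begin{equation}\label{classes}
\Cl_\ffrak(F)^+\times F^{\times,+}/\Gamma\longrightarrow\A_{F,f}^\times/U,\qquad(\afrak,x')\longmapsto t_\afrak x'.
\end{equation}
Let $C_\afrak$ be the cycle $\Gamma\backslash\D_0^+\to M_{h(t_\afrak)}$, where $\Gamma$ acts through $h$, and set
\begin{equation}\label{Cdef}
C\otimes\psi=2^{1-N}\sum_{\afrak}\psi(\afrak)\,C_\afrak .
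\end{equation}

\paragraph{Intersection numbers.} Let $g=h(t_\afrak)$. The branches of $C_\xbf(g)$ in $\D^+$ are the $\D_\ybf^+$ with $\ybf\in\Gamma_g\xbf$, each listed $\kappa$ times. Accordingly, the intersection number of $C_\xbf(g)$ with $C_\afrak$ is defined as $\kappa^{-1}\sum_{\ybf\in\Gamma\backslash\Gamma_g\xbf}\langle\D_\ybf^+,\D_0^+\rangle$. Adding up the orbits $\Gamma_g\xbf$, this reads
\begin{equation}\label{interdef}
\kappa\,\langle C_n(\varphi_f),C_\afrak\rangle_{M_K}=\sum_{\substack{\xbf=(x,x')\in\Gamma\backslash F^2\\ \Tr(xx')=n}}\varphi_f(t_\afrak^{-1}x,t_\afrak x')\,\langle\D_\xbf^+,\D_0^+\rangle .
\end{equation}
The same component of $M_K$ can be labelled by $\gamma gk$ with $\gamma\in H(\Q)^+$ and $k\in K_f$, as is done in \cite{Br}. This transports $\xbf$, $\D_0^+$ and $\Gamma$ by $\gamma$ and leaves the sum unchanged.

\begin{rmk}\label{normalization}
In \cite{Br} the cycle $C\otimes\psi$ comes from $F^\times\backslash\A_F^\times/K^0_\infty U$, where $K_\infty^0\simeq\{\pm1\}^{N-1}$, and integrals over it are computed as $2^{1-N}\int_{F^\times\backslash\A_F^\times}$. Since $F^\times\backslash\A_F^\times/U=\bigsqcup_\afrak\Gamma\backslash\R_{>0}^N$, this is the normalization \eqref{Cdef}. The cycle is also written there as $\sum\psi(\afrak)C_\afrak$. For that cycle our proof gives the theorem with the factor $2^{N-1}$ deleted, and Section \ref{example} shows that it cannot be kept.

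The sign $(-1)^N$ depends on the orientation of the normal bundle of $\D_\xbf^+$. Our choice gives the same local signs as in \cite{Br}. Finally, $\chi$ must be trivial on $F$ for Poisson summation, here as in \cite{Br}, so its component on $\Q_p$ is $e(-\{x\}_p)$.
\end{rmk}

\begin{lem}\label{local}
Let $\xbf=(x,x')\in F^2$ with $\Tr(xx')>0$. If $xx'\gg0$, then $\D_\xbf^+$ meets $\D_0^+$ in exactly one point, transversally and with sign $(-1)^N\sgn\N(x')$. Otherwise they are disjoint.
\end{lem}

\begin{proof}
The basis \eqref{frame} is orthogonal and $Q(\mathbf f_\sigma,\mathbf f_\sigma)=-2$, so the coordinates of $s_\xbf(z(t))$ are $\frac12(x_\sigma/t_\sigma-x'_\sigma t_\sigma)$. They all vanish if and only if $t_\sigma^2=x_\sigma/x'_\sigma$ for all $\sigma$. There is one solution if $xx'\gg0$ and none otherwise. At the solution, the Jacobian matrix is diagonal with entries $-x'_\sigma$.
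\end{proof}

\begin{prop}\label{count}
The sum \eqref{interdef} has finitely many nonzero terms, and
\[
(-1)^N2^{N-1}\kappa\,\langle C_n(\varphi_f),C\otimes\psi\rangle_{M_K}=2^N\sum_{\substack{\nu\gg0\\ \Tr\nu=n}}a(\nu).
\]
\end{prop}

\begin{proof}
The $\Gamma$-orbit of $(x,x')$ is given by $\nu=xx'$ together with the class of $x'$ in $F^\times/\Gamma$. By \eqref{Cdef}, \eqref{interdef}, Lemma \ref{local} and \eqref{odd}, the left-hand side is
\[
\sum_{\substack{\nu\gg0\\ \Tr\nu=n}}\ \sum_\afrak\ \sum_{x'\in F^\times/\Gamma}\varphi_f\Bigl(\frac{\nu}{t_\afrak x'},\,t_\afrak x'\Bigr)\,\psi_f(t_\afrak x').
\]
The subgroup $F^{\times,+}$ has index $2^N$ in $F^\times$. By \eqref{classes}, the product $t=t_\afrak x'$ therefore runs exactly $2^N$ times through $\A_{F,f}^\times/U$. Both claims now follow from \eqref{adef} and \eqref{finite}.
\end{proof}

\section{Fourier expansion of the Eisenstein series}

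\paragraph{Two archimedean integrals.} For $\tau=u+iv\in\HH$ define a Schwartz function on $\R^2$ by
\[
\varphi_\tau(x,x')=\sqrt v\,(x+x')\,e^{-\pi v(x^2+x'^2)}e(uxx')=\sqrt v\,(x+x')\,e^{-\pi v(x-x')^2}e(\tau xx').
\]
Put $\varphi_\tauud=\bigotimes_\sigma\varphi_{\tau_\sigma}\otimes\varphi_f$.

\begin{lem}\label{gauss}
We have $\phi_\tauud=\Fcal\varphi_\tauud$.
\end{lem}

\begin{proof}
It suffices to compute the inverse transform at a real place. The substitution $x=ux'+\sqrt v\,r$ gives
\[
\int_\R\phi_\tau(x,x')e(xy)\,dx=e^{-\pi vx'^2}e(ux'y)\int_\R(\sqrt v\,x'-ir)\,e^{-\pi r^2}e(r\sqrt v\,y)\,dr .
\]
The last integral is $\sqrt v\,(x'+y)e^{-\pi vy^2}$, so the result is $\varphi_\tau(y,x')$.
\end{proof}

\begin{lem}\label{degree}
For $\nu\in\R^\times$ we have
\[
\int_{\R^\times}\varphi_\tau(\nu/t,t)\sgn(t)\,dt^\times=\begin{cases}2e(\nu\tau)&\text{if }\nu>0,\\ 0&\text{if }\nu<0.\end{cases}
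\]
\end{lem}

\begin{proof}
Put $w=t-\nu/t$. Then $dw=(t+\nu/t)\,dt/t$, and the integrand is $e(\nu\tau)\sqrt v\,e^{-\pi vw^2}dw$. If $\nu>0$, then $w$ goes from $-\infty$ to $+\infty$ on each of the two half-lines. If $\nu<0$, then $w$ has the same limit at both ends of each half-line.
\end{proof}

Up to the factor $-\frac12$, the function $w$ is the equation of $\D^+_{(\nu,1)}$ found in Lemma \ref{local}. This explains the theorem: the geometric side counts the zeros of $w$, and the analytic side computes its degree by an integral.

\paragraph{Convergence.} A single estimate justifies every interchange of sum and integral below.

\begin{lem}\label{conv}
Fix $\tauud\in\HH^N$. Of the two integrals
\[
\int_{\A_F^\times}\sum_{m\in F}|\phi_\tauud(mt,t)|\,|t|^{1+\rho}\,dt^\times,\qquad
\int_{\A_F^\times}\sum_{\nu\in F^\times}|\varphi_\tauud(\nu/t,t)|\,|t|^{\rho}\,dt^\times,
\]
the first is finite for $\rho>1$ and the second is finite for all real $\rho$.
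\end{lem}

\begin{proof}
Both $|\phi_\tauud(x,x')|$ and $|\varphi_\tauud(x,x')|$ are $O(\Phi(x)\Phi(x'))$, where $\Phi(x)=e^{-c\|x_\infty\|^2}\mathbf 1_{d^{-1}\widehat\Ocal}(x_f)$ for suitable $c>0$ and $d\geq1$. We claim that for every $A>1$
\[
\sum_{\nu\in F^\times}\Phi(\nu t)=O(|t|^{-A})\qquad\text{on }\A_F^\times.
\]
Both sides are invariant under $F^\times$. By (T1) we may thus take $t=rk$, with $r=|t|^{1/N}$ placed at every real place and $k$ in a fixed compact set. Then only the $\nu$ in a fixed lattice of $F$ contribute, and each contributes $O((r\|\nu\|)^{-NA})$. This is summable because $NA>N$, which proves the claim.

Up to constants, the two integrals are therefore at most
\[
\zeta(\Phi,1,1+\rho)+\zeta(\Phi,1,1+\rho-A)\qquad\text{and}\qquad\zeta(\Phi,1,\rho+A).
\]
Apply (T3), with $1<A<\rho$ for the first and with $A$ large for the second.
\end{proof}

\paragraph{The Fourier expansion.}

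\begin{prop}\label{expansion}
The series \eqref{Edef} converges absolutely for $\re(s)>1$ and extends to an entire function of $s$. Its value at $s=0$ is the absolutely convergent series
\[
E(\tauud,\phi_f,\psi)=\zeta_f(\varphi_1,\psi^{-1},0)+\zeta_f(\varphi_2,\psi,0)+2^N\sum_{\nu\gg0}a(\nu)\,e\Bigl(\sum_\sigma\nu_\sigma\tau_\sigma\Bigr).
\]
\end{prop}

\begin{proof}
Represent the points of $\PP^1(F)$ by $(1,0)$ and by $(m,1)$ with $m\in F$. For $\re(s)>1$ this gives
\[
E(\tauud,\phi_f,\psi,s)=\zeta(\phi_\tauud(\cdot,0),\psi,1+s)+\int_{\A_F^\times}\sum_{m\in F}\phi_\tauud(mt,t)\,\psi(t)|t|^{1+s}\,dt^\times,
\]
with absolute convergence by (T3) and Lemma \ref{conv}. By Lemma \ref{gauss} we have $\phi_\tauud(\cdot,x')=\varphi_\tauud(\cdot,x')^\vee$. Apply (T3) to the first term and (T2) to the sum over $m$, and separate the term $\nu=0$:
\begin{multline}\label{key}
E(\tauud,\phi_f,\psi,s)=\zeta(\varphi_\tauud(\cdot,0),\psi^{-1},-s)+\zeta(\varphi_\tauud(0,\cdot),\psi,s)\\
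+\sum_{\nu\in F^\times}\int_{\A_F^\times}\varphi_\tauud(\nu/t,t)\,\psi(t)|t|^s\,dt^\times .
\end{multline}
The two zeta functions are entire by (T3). By Lemma \ref{conv} the last term converges absolutely, and uniformly in vertical strips, so it is entire too.

Now set $s=0$. By \eqref{gamma} the archimedean factors of the two zeta functions equal $1$, which leaves $\zeta_f(\varphi_1,\psi^{-1},0)+\zeta_f(\varphi_2,\psi,0)$. The term indexed by $\nu$ is the product of $a(\nu)$ and of $N$ integrals evaluated in Lemma \ref{degree}.
\end{proof}

\begin{thm}\label{main}
Let $\varphi_f\in\Scal(\A_{F,f}^2)$ be arbitrary and $\phi_f=\Fcal\varphi_f$. Then
\begin{multline*}
E(\tau,\dots,\tau,\phi_f,\psi)=\zeta_f(\varphi_1,\psi^{-1},0)+\zeta_f(\varphi_2,\psi,0)\\
+(-1)^N2^{N-1}\kappa\sum_{n\in\Q_{>0}}\langle C_n(\varphi_f),C\otimes\psi\rangle_{M_K}\,e(n\tau).
\end{multline*}
\end{thm}

\begin{proof}
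Take $\tauud=(\tau,\dots,\tau)$ in Proposition \ref{expansion}, group the terms by $n=\Tr\nu$, and apply Proposition \ref{count}.
\end{proof}

\begin{rmk}
The orbits of $h(F^\times)$ on $F^2-\{0\}$ are the two punctured axes and the hyperbolas $xx'=\nu$. So the right-hand side of \eqref{key} is the integral of the theta series $\sum_\xbf\varphi_\tauud(h(t)^{-1}\xbf)$ against $\psi(t)|t|^s$ over $F^\times\backslash\A_F^\times$, with the contribution of each axis continued separately. This is $2^{N-1}$ times the regularized integral of \cite{Br}. Its equality with the Eisenstein series is thus also contained in \eqref{key}.
\end{rmk}

\section{An example for a quadratic field}\label{example}

We check the constants for $F=\Q(\sqrt3)$ and $\ffrak=\Ocal$. The class number is $1$ and the units are $\pm(2+\sqrt3)^k$. The two narrow classes are those of $\Ocal$ and of $\p=(\sqrt3)$. The nontrivial character $\psi$ of the narrow class group is totally odd, and its $L$-function is the product of the Dirichlet $L$-functions of discriminants $-3$ and $-4$. Hence $L(\psi,0)=\frac13\cdot\frac12$. Let $\varphi_f$ be the characteristic function of the set of $(x,x')\in\widehat\Ocal^2$ such that $x'$ is a unit at $\p$. Then $\varphi_1=0$, so the hypothesis of \cite{Br} holds.

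\paragraph{The Eisenstein series.} The constant term is $(1-\psi(\p))L(\psi,0)=\frac13$. For $\nu\in\Ocal$, the number $a(\nu)$ is the sum of $\psi(\bfrak)$ over the divisors $\bfrak$ of $(\nu)$ prime to $\p$. With $q=e(\tau)$, Proposition \ref{expansion} gives
\[
E(\tau,\tau,\phi_f,\psi)=\tfrac13+4q^2+12q^4+4q^6+28q^8+\cdots .
\]
These are the first terms of the weight two modular form $\frac16(3E_2(6\tau)-E_2(2\tau))$, where $E_2=1-24\sum_{n\geq1}nq^n/(1-q^n)$.

\paragraph{The intersection number for $n=2$.} Here $\kappa=2$, and we take $t_\Ocal=1$ and $t_\p=\sqrt3$. The orbits contributing to \eqref{interdef} are those of $\pm(1,1)$ for $C_\Ocal$, with sign $+1$, and those of $\pm(\sqrt3,1/\sqrt3)$ for $C_\p$, with sign $-1$. Hence $\langle C_2(\varphi_f),C_\Ocal\rangle=1$ and $\langle C_2(\varphi_f),C_\p\rangle=-1$, so $\langle C_2(\varphi_f),C\otimes\psi\rangle=1$. Theorem \ref{main} gives $2\kappa=4$ as the coefficient of $q^2$, in agreement with the expansion above. Without the factor $2^{1-N}$ in \eqref{Cdef} it would give $8$.

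The formula for real quadratic fields at the end of \cite{Br} differs from that of \cite{DPV} by the same factor $2$. It is attributed there to a difference in the conventions for intersection numbers.

\begin{thebibliography}{DPV21}

\bibitem[A+10]{CS} T.~Amdeberhan, M.~L.~Glasser, M.~C.~Jones, V.~H.~Moll, R.~Posey and D.~Varela, \emph{The Cauchy-Schl\"omilch transformation}, arXiv:1004.2445.

\bibitem[Br22]{Br} R.~Branchereau, \emph{Diagonal restriction of Eisenstein series and Kudla-Millson theta lift}, arXiv:2211.11698.

\bibitem[Br24a]{Br2} R.~Branchereau, \emph{Kudla-Millson lift of toric cycles and restriction of Hilbert modular forms}, arXiv:2401.16996.

\bibitem[Br24b]{Br3} R.~Branchereau, \emph{Eisenstein classes and generating series of modular symbols in $\SL_N$}, arXiv:2411.08690.

\bibitem[Br26]{Br4} R.~Branchereau, \emph{Theta correspondence and the Borisov-Gunnells relations}, arXiv:2602.01473.

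\bibitem[DPV21]{DPV} H.~Darmon, A.~Pozzi and J.~Vonk, \emph{Diagonal restrictions of $p$-adic Eisenstein families}, Math. Ann. \textbf{379} (2021), 503--548.

\bibitem[Go66]{Go} R.~Godement, \emph{Analyse spectrale des fonctions modulaires}, S\'eminaire Bourbaki, exp.~278 (1966), 15--40.

\bibitem[He24]{He} E.~Hecke, \emph{Analytische Funktionen und algebraische Zahlen, II}, Abh. Math. Sem. Univ. Hamburg \textbf{3} (1924), 213--236.

\bibitem[JZ87]{JZ} H.~Jacquet and D.~Zagier, \emph{Eisenstein series and the Selberg trace formula.~II}, Trans. Amer. Math. Soc. \textbf{300} (1987), 1--48.

\bibitem[KM90]{KM} S.~Kudla and J.~Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990), 121--172.

\bibitem[Ta67]{Ta} J.~Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in: Algebraic Number Theory (J.~W.~S.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

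\bibitem[Wi85]{Wi} F.~Wielonsky, \emph{S\'eries d'Eisenstein, int\'egrales toro\"{\i}dales et une formule de Hecke}, Enseign. Math. \textbf{31} (1985), 93--135.

\end{thebibliography}
\end{document}
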